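\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\PN}[1]{{\mathbb P}_{#1}}
\newcommand{\PB}{{\mathbb P}}
\newcommand{\KC}{{\mathbb C}}
\newcommand{\F}{{\cal F}}
\newcommand{\HH}{{\cal H}}
\newcommand{\dev}{{\rm dev}}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\numberwithin{equation}{section}
\newtheorem{num}[equation]{}
\newenvironment{abs}{\begin{num}\rm}{\end{num}}
\newenvironment{theorem}{\begin{num}{\bf Theorem.}}{\end{num}}
\newenvironment{proposition}{\begin{num}{\bf Proposition.}}{\end{num}}
\newenvironment{lemma}{\begin{num}{\bf Lemma.}}{\end{num}}
\newenvironment{corollary}{\begin{num}{\bf Corollary.}}{\end{num}}
\newenvironment{proof}[1][Proof]{\noindent{\em #1}.}{\hfill$\Box$\par\medskip}
\newcommand{\claim}[2]{\par\medskip\noindent{\bf Claim #1:} {\em #2}\par\medskip\noindent{\em Proof of Claim #1.}}

\begin{document}

\title{On projective uniformization without the K\"ahler condition}
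\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Projective space, \'etale quotients of tori and compact quotients of the unit ball carry holomorphic projective structures. By the work of Kobayashi and Ochiai \cite{KO}, there are no further examples among compact K\"ahler--Einstein manifolds or compact K\"ahler surfaces. Jahnke and Radloff found a fourth class, consisting of families of abelian varieties over Shimura curves. They classified the projective threefolds with a holomorphic projective connection \cite{JR1}, and later all projective manifolds with a projective structure \cite{JR2}. The only members of these lists with nonzero Euler number $e(X)$ are $\PN{n}$ and the ball quotients.

Beyond dimension two these results need a K\"ahler metric or a polarization from the start. Among arbitrary compact complex manifolds there are many more examples, also with $e(X)\neq0$, such as Schottky manifolds and twistor spaces. So one is led to ask what singles out the ball quotients. We show that one holomorphic function on the universal cover is enough:

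\medskip
\noindent{\bf Theorem \ref{main}} {\em Let $X$ be a compact complex manifold of dimension $n$ with a holomorphic projective structure and $e(X)\neq0$. Let $\dev:\tilde X\to\PN{n}$ be the developing map. Then exactly one of the following holds:
\begin{enumerate}
\item $X$ is a ball quotient. In particular, $X$ is projective.
\item Every holomorphic function on $\tilde X$ is constant, and every meromorphic function on $\tilde X$ is the pull--back by $\dev$ of a rational function.
\end{enumerate}}

No growth condition is imposed on the functions. The developing map need not be injective and the holonomy group need not be discrete. Both cases occur, and the theorem is false for $e(X)=0$ (see \ref{examples}). Rationality statements as in the second case are known for quotients of domains which contain a line or have a thin complement (\cite{La}, \cite{Ka}, \cite{DS}). Here nothing of this kind is assumed. The theorem determines the function theory of the manifolds in the second case; it does not list them.

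For connections which are not assumed to be flat we prove:

\medskip
\noindent{\bf Theorem \ref{conn}} {\em Let $X$ be a compact complex manifold with a holomorphic projective connection. Assume that $\tilde X$ is Stein, or more generally that it admits a locally biholomorphic map to a Stein manifold. Then $X$ is a ball quotient, or all Chern numbers of $X$ vanish.}
\medskip

The difficulty in both theorems is to show that $X$ is algebraic. Qin and Tian \cite{QT} recently proved this for compact Kobayashi hyperbolic manifolds, but a Stein universal cover may well be filled with entire curves. We use the foliation of $\PB(T_X)$ by geodesics and prove a criterion for foliations by curves, Theorem~\ref{moish}. Its simplest case reads:

\medskip
\noindent{\bf Corollary \ref{fol}} {\em Let $M$ be a compact complex manifold of dimension $m$ with Stein universal cover. If $M$ carries a nonsingular holomorphic foliation by curves $\F$ with $K_\F^m\neq0$, then $M$ is projective.}
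\medskip

By theorems of Il'yashenko, Nishino and Yamaguchi, the Poincar\'e metric of the leaves gives a singular metric of semipositive curvature on $K_\F$. The idea of comparing its Monge--Amp\`ere mass with the self intersection of $K_\F$ is due to Brunella in the case of K\"ahler surfaces \cite{Br1}. In our situation the metric may have poles along an arbitrary pluripolar set of parabolic leaves, and on non--K\"ahler manifolds there is no a priori bound for Monge--Amp\`ere masses \cite{XZ}. The main new step is Theorem~\ref{vanish}, a quantitative form of Bott's vanishing theorem which shows that the poles do not contribute to $K_\F^m$.

The Poincar\'e metric is discussed in section~\ref{sec poin} and the vanishing theorem in section~\ref{sec van}. Section~\ref{sec moi} contains the criterion for foliations, and section~\ref{sec uni} the proofs of the two theorems above.

\section{Projective structures and foliations}

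This section fixes the language and collects the tools. All manifolds are connected, and none is assumed to be K\"ahler.

\begin{abs}
{\bf Projective structures and connections.} (\cite{Gu}, \cite{KO}). Let $X$ be a complex manifold of dimension $n$ with universal cover $\tilde X$. A {\em holomorphic projective structure} is an atlas with values in $\PN{n}$ whose transition maps are projective transformations. It gives a holonomy representation $\rho:\pi_1(X)\to{\rm PGl}(n+1,\KC)$ and a $\rho$--equivariant locally biholomorphic map $\dev:\tilde X\to\PN{n}$.

A {\em holomorphic (normal) projective connection} is given by torsion free holomorphic affine connections on the members of an open cover, whose differences have the form $\theta\otimes{\rm id}+{\rm id}\otimes\theta$ for holomorphic $1$--forms $\theta$. A projective structure defines such a connection.

Let $X$ be compact with a projective connection, and let $\omega$ be a $(1,1)$--form representing $c_1(X)/(n+1)$ in $H^1(X,\Omega^1_X)$. The normalized Atiyah class of $T_X$ is represented by $\omega\cdot{\rm id}+b$, where $b^j_k=dz_j\wedge(\partial/\partial z_k\lrcorner\,\omega)$. From ${\rm tr}\,b=\omega$ and $b^2=-\omega b$ we get ${\rm tr}(\omega\cdot{\rm id}+b)^r=(n+1)\omega^r$ for $r\ge1$. This is Gunning's formula
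\begin{equation}\label{gunning}
c(T_X)=(1+\omega)^{n+1}\quad\mbox{ in }\;\textstyle\bigoplus_r H^r(X,\Omega_X^r).
\end{equation}
Chern numbers can be computed in Dolbeault cohomology on any compact complex manifold. So each Chern number of $X$ is a positive multiple of $e(X)$.
\end{abs}

\begin{abs}\label{examples}
{\bf Examples.} Let $n=2k-1\ge3$. Nori's Schottky manifolds \cite{No} are obtained from $\PN{n}$ by removing $2g$ tubes around disjoint linear subspaces $\PN{k-1}$ and identifying the boundaries in pairs. They have projective structures and Euler number $(n+1)(1-g)$. The twistor space of a compact oriented real hyperbolic $4$--manifold has a projective structure and positive Euler number. These manifolds contain rational curves, so they are not ball quotients.

The group ${\rm PGl}(2,\KC)$ is the complement of a quadric in $\PN{3}$. Its compact quotients by torsion free lattices are non--K\"ahler manifolds with a projective structure and Stein universal cover. Like tori, they have Euler number zero.
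\end{abs}

\begin{abs}
{\bf The geodesic foliation.} By a {\em foliation} $\F$ on a manifold $M$ of dimension $m$ we always mean a line subbundle $T_\F\subset T_M$. We put $L=K_\F=T_\F^*$. A {\em foliated chart} is a polydisc with coordinates $(z,z')\in\KC\times\KC^{m-1}$ in which $\partial/\partial z$ spans $T_\F$. The discs $z'={\rm const}$ are its {\em plaques}.

Let $X$ have a projective connection and let $M=\PB(T_X)$ be the bundle of tangent lines, so that $m=2n-1$. The geodesic sprays of the local affine connections are homogeneous of degree one and differ by multiples of the Euler field. Hence they define a foliation on $M$ with $T_\F={\cal O}(-1)$, whose leaves are the lifted geodesics. For compact $X$, the number $L^m$ is the degree of $c(T_X)^{-1}$, and (\ref{gunning}) gives
\begin{equation}\label{Lm}
L^m=\frac{(-1)^n}{n+1}\binom{2n}{n}\,e(X).
\end{equation}
\end{abs}

\begin{abs}\label{bott}
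{\bf Weights and Bott's argument.} (\cite{Bo}). A {\em weight} $\varphi$ on $L$ assigns a function to each local holomorphic frame $v$ of $T_\F$, in such a way that passing from $v$ to $gv$ adds $\log|g|^2$. It defines the metric $e^{-\varphi}$ on $L$. We write psh for plurisubharmonic and not identically $-\infty$.

Let $M$ be compact. Fix a smooth weight $h$ and a smooth $\KC$--linear projection $T_M\to T_\F$. Locally the projection is $\eta\otimes v$ for a $(1,0)$--form $\eta$ with $\eta(v)=1$. For a smooth $(1,0)$--form $\sigma$ on $M$ put
\[\gamma=\partial h+\sigma,\qquad\Theta=\db\gamma.\]
The form $\Theta$ is global, and by Stokes' theorem $\int_M\Theta^m$ is a fixed nonzero multiple of $L^m$. Since $v$ is holomorphic and $\eta\wedge\Theta^m=0$, we have
\begin{equation}\label{bottf}
v\lrcorner\,\Theta=-\db(\gamma(v)),\qquad
\Theta^m=m\,\eta\wedge(v\lrcorner\,\Theta)\wedge\Theta^{m-1}.
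\end{equation}
In particular $L^m=0$ if $\sigma$ can be chosen such that $\gamma(v)$ is holomorphic.
\end{abs}

\begin{abs}\label{BT}
{\bf Monge--Amp\`ere products.} (\cite{BT}). We need three facts about locally bounded psh functions on a domain $B\subset\KC^m$.
\begin{enumerate}
\item[(a)] The measure $a_0\,\ddb a_1\wedge\dots\wedge\ddb a_m$ is weakly continuous along decreasing sequences of the $a_j$ with locally bounded limits.
\item[(b)] If $B'\Subset B$, then $\int_{B'}(\ddb a)^m\le C(B',B)\sup_B|a|^m$.
\item[(c)] If $a$ is the largest psh minorant of a continuous function $g$, then $(\ddb a)^m=0$ on $\{a<g\}$.
\end{enumerate}
\end{abs}

\section{The Poincar\'e metric}\label{sec poin}

We say that a foliated manifold $N$ is {\em of Stein type} if either $N$ is Stein, or $N=\PB(T_Y)$ with the geodesic foliation of a projective connection on a Stein manifold $Y$. The leaves of $N$ are then covered by the disc or by $\KC$. In the first case they carry the metric induced by $|dz|^2/(1-|z|^2)^2$, and in the second case we give them the zero metric. The {\em Poincar\'e weight} is $\varphi=\log\|v\|^2$. It is invariant under all automorphisms of the foliated manifold $N$.

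\begin{proposition}\label{poin}
Let $N$ be of Stein type. Then one of the following holds:
\begin{enumerate}
\item All leaves are covered by $\KC$. If $f$ denotes a uniformizing coordinate on the universal cover of a leaf, then $\alpha=v(vf)/vf$ is a holomorphic function on the domain of the frame $v$.
\item The Poincar\'e weight is psh, and every point has a foliated chart and a constant $C$ with the following property for $v=\partial/\partial z$. On each plaque, $\varphi$ is either identically $-\infty$, or smooth with
\begin{equation}\label{type}
|v\varphi|\le C,\qquad v\bar v\varphi\le Ce^{\varphi}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $\alpha$ does not depend on the choice of $f$. First let $N$ be Stein and let $T$ be a small polydisc transverse to the foliation. By Il'yashenko's theorem, the universal covers of the leaves through the points of $T$ form a Stein manifold $U_T$, with a submersion to $T$ and a locally biholomorphic map to $N$. By Yamaguchi's theorem, the fiberwise Poincar\'e weight of $U_T\to T$ is psh or identically $-\infty$. In the latter case $U_T\simeq T\times\KC$ over $T$ by Nishino's theorem, so $\alpha$ is holomorphic. For these three results see \cite{Br2}, Theorems 2.3, 2.1 and 2.2. As $N$ is connected, the same alternative holds at all points.

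Now let $N=\PB(T_Y)$. Since $H^1(Y,\Omega_Y^1)=0$, the projective connection is represented by a global holomorphic affine connection. The frame bundle $N'$ of $Y$ is the complement of a hypersurface in the total space of $T_Y^{\oplus n}$, hence Stein. It is foliated by the horizontal lift of the first vector $e_1$ of the frame. Consider the submersion $N'\to N$ given by the line $\KC e_1$. Parallel transport along a geodesic is defined over all paths and preserves the tangent line. Therefore the leaves of $N'$ cover those of $N$, and the alternative passes from $N'$ to $N$.

It remains to check (\ref{type}) on a leaf covered by the disc. A plaque $\{|z|<1\}$ lifts to an injective map $f$ into the disc, and $e^\varphi=|f'|^2/(1-|f|^2)^2$. Hence $v\bar v\varphi=2e^\varphi$. Given $z_0$, we may arrange $f(z_0)=0$. Then Bieberbach's inequality gives
\[|v\varphi(z_0)|=|f''(z_0)/f'(z_0)|\le4/(1-|z_0|).\]
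Now restrict the chart to $|z|<1/2$.
\end{proof}

\section{A vanishing theorem}\label{sec van}

We call a psh function $\varphi$ {\em rigid} on an open set $B$ if it is the only psh function $w$ on $B$ such that $\varphi\le w\le\varphi+1$ and $w=\varphi$ outside a compact subset of $B$. Rigidity passes to open subsets and is unaffected by adding a pluriharmonic function. So it makes sense for weights. This section is devoted to the following result.

\begin{theorem}\label{vanish}
Let $M$ be a compact foliated manifold of dimension $m$, and let $\varphi$ be a psh weight on $L=K_\F$ satisfying {\rm(\ref{type})} as in Proposition~\ref{poin}. If $\varphi$ is rigid in a neighborhood of every point, then $L^m=0$.
\end{theorem}

Rigidity enters through a lemma.

\begin{lemma}\label{rigid}
Let $\varphi$ be psh near the closure of a bounded domain $B\subset\KC^m$ and rigid on $B$. For $R\in{\mathbb R}$ put $U=\max(\varphi+R,0)$. Then $U(\ddb U)^m=0$ on $B$.
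\end{lemma}

\begin{proof}
Let $\vartheta:B\to[0,1]$ be continuous with compact support, and let $\varphi_\nu\downarrow\varphi$ be smooth psh functions near $\bar B$. Let $w_\nu$ be the largest psh minorant of $\varphi_\nu+\vartheta$ on $B$. Then $w_\nu\ge\varphi_\nu$, and $w_\nu$ decreases to a psh function between $\varphi$ and $\varphi+\vartheta$. By rigidity this limit is $\varphi$. So both $V_\nu=\max(\varphi_\nu+R,0)$ and $W_\nu=\max(w_\nu+R,0)$ decrease to $U$.

The measure $V_\nu(\ddb W_\nu)^m$ is carried by the open set $\{\varphi_\nu>-R\}$, where $W_\nu=w_\nu+R$. By \ref{BT}(c), we have $W_\nu-V_\nu=\vartheta$ almost everywhere for this measure. Thus
\[\vartheta\,V_\nu(\ddb W_\nu)^m\le C\,(W_\nu-V_\nu)(\ddb W_\nu)^m.\]
By \ref{BT}(a), the left side tends to $\vartheta\,U(\ddb U)^m$ and the right side to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanish}]
We apply \ref{bott} to a form $\gamma$ which approximates $\partial\varphi$ where $\varphi>-t$, and which retains only the leafwise part of $\partial\varphi$ where $\varphi<-t-1$. The transition will cost a power of $t$, while (\ref{type}) gains an exponential.

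Choose finitely many foliated charts $V_j$ covering $M$ in which (\ref{type}) holds, and a subordinate partition of unity $\rho_j$. Let $u_j$ be the convolution of $\varphi$, in the chart $V_j$ and its frame $\partial/\partial z$, with a standard radial kernel of radius $\varepsilon$. We regard $u_j$ as a weight. It is smooth and psh on any given relatively compact subset of $V_j$ for small $\varepsilon$, and $u_j\downarrow\varphi$ as $\varepsilon\downarrow0$. The difference $f_j=u_j-h$ is a function.

Fix a smooth function $\lambda:{\mathbb R}\to[0,1]$ which is $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. For $t\ge1$ put $\lambda_j=\lambda(f_j+t)$ and
\begin{equation}\label{sigma}
\sigma=\sum_j\rho_j\bigl(\lambda_j\,\partial f_j+(1-\lambda_j)(vf_j)\,\eta\bigr).
\end{equation}
This is a smooth form on $M$. Define $\gamma$ and $\Theta$ as in \ref{bott}. Then
\begin{equation}\label{gammav}
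\gamma(v)=\sum_j\rho_j\,vu_j.
\end{equation}

Fix a point of $M$, and let $J$ be the set of indices $j$ for which it lies in the support of $\rho_j$. In the coordinates of one such $V_j$, choose concentric polydiscs $B'\Subset B$ around the point. We take $B$ so small that $B\Subset V_j$ for $j\in J$, that $\rho_j|_B=0$ for $j\notin J$, and that $\varphi$ is rigid on $B$. From now on all indices lie in $J$, all weights are written in the frame $v=\partial/\partial z$ of $B$, and $\beta=\ddb\|(z,z')\|^2$. The letters $C$ and $c$ denote positive constants independent of $t$ and $\varepsilon$, and $C$ may change from line to line. We will prove
\begin{equation}\label{goal}
\limsup_{\varepsilon\to0}\int_{B'}|\Theta^m|\le C\,t^{2m}e^{-ct/2}.
\end{equation}
Finitely many $B'$ cover $M$, so the theorem follows by letting $t\to\infty$.

\claim{1}{For small $\varepsilon$ and all $j,k$ we have on $B$
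\[|vu_j|\le C,\qquad u_j\le cu_k+C,\qquad 0\le v\bar vu_j\le Ce^{cu_k}.\]}
The plaques on which $\varphi=-\infty$ form a null set, so the inequalities (\ref{type}) can be convolved in $V_j$. A change of frame only introduces bounded terms and factors. This gives the first estimate.

Let $x\in B$. Up to a bounded term, $u_k(x)$ is the integral of $\varphi$ against a probability measure on the ball $B(x,C_1\varepsilon)$ with density at most $C_1\varepsilon^{-2m}$. Let $C_0$ be an upper bound for $\varphi$ near $\bar B$. For $y\in B(x,C_1\varepsilon)$, apply the submean inequality to the nonpositive function $\varphi-C_0$ on $B(y,2C_1\varepsilon)\supset B(x,C_1\varepsilon)$. It gives $\varphi(y)\le cu_k(x)+C$. Averaging this bound and its exponential over $y$ proves the other two estimates.

\medskip

We divide $B'$ into a high, a low and a middle part:
\[H=\{\mbox{all }f_j>-t\},\qquad Z=\{\mbox{all }f_j<-t-1\},\qquad W=B'\setminus(H\cup Z).\]
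Put $\delta=\max_{j,k}|v(u_j-u_k)|$. By (\ref{bottf}) and (\ref{gammav}), for any fixed $k$,
\begin{equation}\label{contr}
v\lrcorner\,\Theta=-\sum_j\rho_j\,\db(vu_j)-\sum_jv(u_j-u_k)\,\db\rho_j.
\end{equation}
The Levi form of $u_j$ is semipositive. So for every tangent vector $\xi$ of type $(1,0)$,
\begin{equation}\label{CS}
|\db(vu_j)(\bar\xi)|^2\le v\bar vu_j\cdot\partial\db u_j(\xi,\bar\xi).
\end{equation}
By Claim~1, $v\bar vu_j\le C$ everywhere, and $v\bar vu_j\le Ce^{-ct}$ on $Z\cup W$.

To estimate $\delta$, let $A$ denote the average over the circle of a small radius $r$ in the variable $z$. This operator preserves psh functions. If $g$ is smooth on a plaque with $|v\bar vg|\le C$, then the Poisson--Green formula on the disc of radius $r$ gives $|vg|\le Cr+r^{-1}A|g|$. Hence on $B'$
\begin{equation}\label{delta}
\delta\le Cr+r^{-1}\max_{j,k}A|u_j-u_k|,
\end{equation}
with $C$ independent of $r$.

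\claim{2}{$\limsup_{\varepsilon\to0}\int_Z|\Theta^m|\le Ce^{-ct/2}$.}
On the open set $Z$ we have $\sigma=a\eta$ with $|a|\le C$. As $\eta\wedge\eta=0$, the form
\[\eta\wedge\Theta^{m-1}=\eta\wedge(\db\partial h+a\,\db\eta)^{m-1}\]
is bounded. So (\ref{bottf}), (\ref{contr}) and (\ref{CS}) give
\[|\Theta^m|\le Ce^{-ct/2}\Bigl(\beta+\sum_j\ddb u_j\Bigr)\wedge\beta^{m-1}+C\delta\beta^m\quad\mbox{ on }Z.\]
Since $u_j\to\varphi$ in $L^1(B)$, the masses of the $\ddb u_j$ on $B'$ are bounded. For the same reason (\ref{delta}) shows $\limsup\int_{B'}\delta\beta^m\le Cr$ for every small $r$. This proves the claim.

\medskip

Outside $Z$ we need a metric adapted to the $u_j$. At a point of $B'\setminus Z$, some $f_j$ is at least $-t-1$. By Claim~1, all $u_j$ are then at least $-C_2t$ on the whole plaque of $B$ through this point. Put $R=C_2t+1$ and
\[U_j=\max(u_j+R,0),\qquad U=\max(\varphi+R,0),\qquad\Omega=\beta+\sum_j\ddb\,U_j^2.\]
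For fixed $t$, the bounded psh functions $U_j$ decrease to $U$ as $\varepsilon\downarrow0$. Since $0\le U_j\le Ct$, it follows from \ref{BT}(b) that
\begin{equation}\label{mass}
\int_{B'}\Omega^m\le Ct^{2m}.
\end{equation}
On $B'\setminus Z$ we have $U_j=u_j+R\ge1$. There $\Omega$ is a smooth hermitian metric which dominates $\beta$, $\ddb u_j$ and $i\partial u_j\wedge\db u_j$. Thus $\partial u_j$, $\db u_j$ and $\partial\db u_j$ have bounded $\Omega$--norm, and by (\ref{CS}) so has $\db(vu_j)$. Differentiating (\ref{sigma}), we find
\begin{equation}\label{bounded}
|\Theta|_\Omega\le C,\qquad|\eta|_\Omega\le C\qquad\mbox{ on }B'\setminus Z.
\end{equation}

\claim{3}{$\limsup_{\varepsilon\to0}\int_W|\Theta^m|\le Ct^{2m}e^{-ct/2}$.}
On $W$, (\ref{contr}) and (\ref{CS}) give $|v\lrcorner\,\Theta|_\Omega\le C(e^{-ct/2}+\delta)$. By (\ref{bottf}) and (\ref{bounded}),
\[|\Theta^m|\le C(e^{-ct/2}+\delta)\,\Omega^m.\]
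In view of (\ref{mass}), it suffices to show that $\int_W\delta\,\Omega^m\to0$. On a plaque meeting $W$ we have $|u_j-u_k|\le(U_j-U)+(U_k-U)$. So (\ref{delta}) yields
\[\int_W\delta\,\Omega^m\le Cr\,t^{2m}+r^{-1}\sum_j\int_{B'}(AU_j-AU)\,\Omega^m.\]
By \ref{BT}(a), the positive measures $(AU_j-AU)\Omega^m$ tend weakly to zero near $\bar B'$. Let first $\varepsilon\to0$ and then $r\to0$.

\claim{4}{$\lim_{\varepsilon\to0}\int_H|\Theta^m|=0$.}
On the open set $H$ we have $\gamma=\sum\rho_j\partial u_j$, and so
\[\Theta=\sum_j\rho_j\,\db\partial U_j+\sum_j\db\rho_j\wedge\partial(U_j-U_k).\]
Both sums have bounded $\Omega$--norm. The function $S=\sum U_j$ is at least $1$ on $H$. Hence
\[|\Theta^m|\le S(\ddb S)^m+C\sum_j|\partial(U_j-U_k)|_\Omega\,\Omega^m\quad\mbox{ on }H.\]
By \ref{BT}(a) and Lemma~\ref{rigid}, the measure $S(\ddb S)^m$ tends weakly to zero on $B$. Now let $g=U_j-U_k$. On $H$, the form $|\partial g|^2_\Omega\,\Omega^m$ is $m$ times the restriction of the positive measure
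\[i\partial g\wedge\db g\wedge\Omega^{m-1}=\bigl(\tfrac12\ddb g^2-g\,\ddb g\bigr)\wedge\Omega^{m-1}\]
on $B$. Writing $g^2=2U_j^2+2U_k^2-(U_j+U_k)^2$, we see from \ref{BT}(a) that this measure tends weakly to zero. The Cauchy--Schwarz inequality and (\ref{mass}) now give $\int_H|\partial g|_\Omega\,\Omega^m\to0$.

\medskip

Claims 2, 3 and 4 add up to (\ref{goal}).
\end{proof}

\section{Moishezon manifolds}\label{sec moi}

We now show that a Poincar\'e weight which is not rigid produces meromorphic functions. In the next theorem the group action need not be proper or faithful, and $\iota$ need not be injective.

\begin{theorem}\label{moish}
Let $(M,\F)$ be a compact foliated manifold of dimension $m$. Assume that $\pi_1(M)$ acts by automorphisms on a foliated manifold $N$ of Stein type, and that there is an equivariant local isomorphism of foliated manifolds $\iota:\tilde M\to N$. If $K_\F^m\neq0$, then $M$ is Moishezon.
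\end{theorem}

\begin{proof}
We write $L$ for the canonical bundle of either foliation. Invariant objects on $N$ can be pulled back by $\iota$, and then descend to $M$.

In the first case of Proposition~\ref{poin}, this applies to $\alpha$. Under a change of frame $v\mapsto gv$, the function $\alpha$ becomes $g\alpha+vg$, and $vh$ transforms in the same way. So $\sigma=(\alpha-vh)\eta$ is a global form on $M$ with $\gamma(v)=\alpha$. By \ref{bott} we get $L^m=0$, a contradiction.

Hence the Poincar\'e weight $\varphi$ of $N$ is psh, and it induces a weight on $M$ satisfying (\ref{type}). By Theorem~\ref{vanish}, there is a point $y\in\iota(\tilde M)$ such that $\varphi$ is not rigid on any neighborhood of $y$.

There is a section $\zeta\in H^0(N,L)$ with $\zeta(y)\neq0$ such that $N_0=\{\zeta\neq0\}$ is Stein. This is clear if $N$ is Stein. If $N=\PB(T_Y)$, take a holomorphic $1$--form $\zeta$ on $Y$ which does not vanish on the line $y$. Then $N_0$ is isomorphic to the closed submanifold $\{\zeta=1\}$ of the Stein manifold $T_Y$. Choose a coordinate ball $B\Subset N_0\cap\iota(\tilde M)$ around $y$. By Lemma~\ref{jets} below, for some $k$ the Hilbert space
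\[\HH_k=\Bigl\{F\in H^0(N,K_N+kL)\;\Big|\;\int_N|F|^2e^{-k\varphi}<\infty\Bigr\}\]
generates the $1$--jets at a point $x\in B$.

The group $\pi_1(M)$ acts unitarily on $\HH_k$. Therefore the coherent base ideal ${\cal I}$ of $\HH_k$ descends to $M$. So does the Bergman kernel $\sum|F_a|^2$, where $(F_a)$ is an orthonormal basis; this sum converges locally uniformly, since $\varphi$ is locally bounded above. Let $\mu:M'\to M$ be a smooth modification, isomorphic outside the zeros of ${\cal I}$, on which ${\cal I}$ becomes the ideal of a divisor $E$ with normal crossing support. Locally $\mu^*F_a=s_EG_a$, where $s_E$ is an equation of $E$ and the $G_a$ have no common zero. By the maximum principle, $\sum|G_a|^2$ converges locally uniformly as well.

Thus $\log\sum|G_a|^2$ defines a smooth metric of semipositive curvature on $\mu^*(K_M+kL)-E$. Its curvature is positive at a point corresponding to $x$. A compact complex manifold with such a line bundle is Moishezon, by the theorem of Siu and Demailly (\cite{Si}, \cite{De2}). Hence $M'$ and $M$ are Moishezon.
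\end{proof}

The lemma is close to the bigness criteria of Popovici \cite{Po} and of Boucksom, Guedj and Lu \cite{BGL} on compact manifolds. In the Stein setting there is a short direct proof.

\begin{lemma}\label{jets}
Let $L$ be a line bundle with a psh weight $\varphi$ on a manifold $N$ of dimension $m$. Let $\zeta$ be a section of $L$ such that $N_0=\{\zeta\neq0\}$ is Stein, and assume that $\varphi$ is not rigid on a coordinate ball $B\Subset N_0$. Then there is a point of $B$ at which $\HH_k$ generates the $1$--jets for all large $k$.
\end{lemma}

\begin{proof}
Trivialize $L$ over $N_0$ by $\zeta$. By assumption there is a psh function $w$ on $N_0$ with $\varphi\le w\le\varphi+1$ which equals $\varphi$ outside a compact subset of $B$, and a point $x\in B$ with $\varphi(x)>-\infty$ and $\tau=w(x)-\varphi(x)>0$. Put
\[\psi=\max_{0\le a\le1}\bigl((1-a)\varphi+aw-a^2/2\bigr),\]
and let $\ell$ be the term with $a=\tau$. Both functions are psh. Where $\varphi$ is finite we have $\psi=\varphi+(w-\varphi)^2/2$. So $\ell\le\psi\le\varphi+1/2$ and $\ell(x)=\psi(x)$. Let $\kappa=\tau^2/8$. In the following, constants are independent of $k$.

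Let $s$ be a holomorphic $m$--form on $B$ with $\|s\|^2=\int_B|s|^2e^{-k\ell}<\infty$, extended by zero outside $B$. We first construct $F\in\HH_k$ with
\begin{equation}\label{approx}
\int_{N_0}|F-s|^2e^{-k\psi}\le Ce^{-k\kappa}\|s\|^2.
\end{equation}
Exhaust $N_0$ by relatively compact Stein open sets $D_\nu\supset\bar B$. Embed $N_0$ in an affine space, pull back $\varphi$ and $w$ by a holomorphic retraction of a neighborhood, and convolve both with the same small kernel. This gives smooth psh functions $\varphi_\nu\ge\varphi$ and $w_\nu\ge w$ near $\bar D_\nu$, decreasing to $\varphi$ and $w$. The difference $q_\nu=w_\nu-\varphi_\nu$ has values in $[0,1]$ and compact support in $B$. The function $\psi_\nu=\varphi_\nu+q_\nu^2/2$ tends to $\psi$ and satisfies
\[\ddb\psi_\nu=(1-q_\nu)\ddb\varphi_\nu+q_\nu\,\ddb w_\nu+i\partial q_\nu\wedge\db q_\nu\ge i\partial q_\nu\wedge\db q_\nu,\]
\[\psi_\nu\ge\ell+(q_\nu-\tau)^2/2.\]
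Take a smooth function $\chi:[0,1]\to[0,1]$ with $\chi(0)=0$ and $\chi=1$ on $[\tau/2,1]$. We apply H\"ormander's estimate for $(m,1)$--forms \cite{De1}, with weight $k\psi_\nu$, to
\[\db(\chi(q_\nu)s)=\chi'(q_\nu)\,\db q_\nu\wedge s.\]
By the two inequalities above, it gives a holomorphic form $F_\nu$ on $D_\nu$ with
\[\int_{D_\nu}|F_\nu-\chi(q_\nu)s|^2e^{-k\psi_\nu}\le C\int_{\{q_\nu\le\tau/2\}}|s|^2e^{-k\psi_\nu}\le Ce^{-k\kappa}\|s\|^2.\]
The form $(1-\chi(q_\nu))s$ obeys the same bound. By Montel's theorem and Fatou's lemma, a subsequence of the $F_\nu$ converges to a form $F$ satisfying (\ref{approx}). It is square integrable for $e^{-k\varphi}$, because $\ell\le\psi\le\varphi+1/2$. As a section of $K_N+kL$ it is therefore locally $L^2$ on $N$ and extends across $\{\zeta=0\}$. So $F\in\HH_k$.

By the Ohsawa--Takegoshi theorem \cite{OT}, there is a holomorphic form $s_0$ on $B$ whose coefficient at $x$ is $1$ and which satisfies $\|s_0\|^2\le Ce^{-k\ell(x)}$. Put $s_j=(z_j-z_j(x))s_0$ for $1\le j\le m$, and let $F_0,\dots,F_m$ be the corresponding sections from (\ref{approx}). By upper semicontinuity, there is a ball $B_0\subset B$ around $x$ on which $\ell\le\psi\le\ell(x)+\kappa/4$. Then
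\[\int_{B_0}|s_0|^2\le Ce^{k\kappa/4},\qquad\int_{B_0}|F_j-s_j|^2\le Ce^{-3k\kappa/4}.\]
The matrix of the $1$--jets of $s_0,\dots,s_m$ at $x$ has determinant $1$. By Cauchy's inequalities its first row is $O(e^{k\kappa/8})$, and the other rows are unit vectors. Replacing each $s_j$ by $F_j$ changes the entries by $O(e^{-3k\kappa/8})$. So the new determinant is $1+O(e^{-k\kappa/4})$, which is nonzero for large $k$.
\end{proof}

A Moishezon manifold without rational curves is projective (\cite{BCHM}, Corollary~1.4.6, and \cite{Ca}). Taking $N=\tilde M$ in Theorem~\ref{moish}, we obtain:

\begin{corollary}\label{fol}
Let $M$ be a compact complex manifold of dimension $m$ with Stein universal cover. If $M$ carries a nonsingular holomorphic foliation by curves $\F$ with $K_\F^m\neq0$, then $M$ is projective.
\end{corollary}

\section{Uniformization}\label{sec uni}

We return to projective structures and prove the two main results.

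\begin{theorem}\label{main}
Let $X$ be a compact complex manifold of dimension $n$ with a holomorphic projective structure and $e(X)\neq0$. Let $\dev:\tilde X\to\PN{n}$ be the developing map. Then exactly one of the following holds:
\begin{enumerate}
\item $X$ is a ball quotient. In particular, $X$ is projective.
\item Every holomorphic function on $\tilde X$ is constant, and every meromorphic function on $\tilde X$ is the pull--back by $\dev$ of a rational function.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{conn}
Let $X$ be a compact complex manifold with a holomorphic projective connection. Assume that $\tilde X$ is Stein, or more generally that it admits a locally biholomorphic map to a Stein manifold. Then $X$ is a ball quotient, or all Chern numbers of $X$ vanish.
\end{theorem}

Both are reduced to the following statement by passing to an envelope of $\tilde X$.

\begin{proposition}\label{ext}
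Let $X$ be a compact complex manifold with a holomorphic projective connection and $e(X)\neq0$. Let $Y$ be a Stein manifold with a holomorphic projective connection, on which $\pi_1(X)$ acts by automorphisms of the connection. If there is an equivariant locally biholomorphic map $\tilde X\to Y$ respecting the connections, then $X$ is a ball quotient.
\end{proposition}

\begin{proof}
By (\ref{Lm}), Theorem~\ref{moish} applies to $M=\PB(T_X)$ and $N=\PB(T_Y)$. So $M$ is Moishezon, and so is its image $X$. A map $\PN{1}\to X$ lifts to $\tilde X$ and becomes constant in $Y$, hence it is constant. Therefore $X$ is projective by \cite{BCHM}, \cite{Ca}, and $K_X$ is nef by the cone theorem. By (\ref{gunning}) we have $K_X^n\neq0$, so $K_X$ is big. A projective manifold with a holomorphic projective connection and big canonical bundle is covered by the ball (\cite{JR1}, Theorem~3.1, which rests on \cite{KO} and the theorem of Aubin and Yau).
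\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The two cases clearly exclude each other. Let ${\cal M}$ be the field of meromorphic functions on $\tilde X$. We recall Thullen's construction of the envelope of meromorphy. Consider pairs $(p,(g_f)_{f\in{\cal M}})$, where $p\in\PN{n}$ and $(g_f)$ is the germ at $p$ of a family of meromorphic functions defined on a common neighborhood. These pairs form a Hausdorff space, locally homeomorphic to $\PN{n}$. Using the local inverse of $\dev$ at $x$, we map $x\in\tilde X$ to $(\dev(x),(f\circ\dev^{-1}))$. Let $Y$ be the component containing the image. A deck transformation $d$ acts on $Y$ by
\[(p,(g_f))\longmapsto\bigl(\rho(d)p,\,(g_{f\circ d}\circ\rho(d)^{-1})\bigr).\]
This action preserves the projective structure induced by $Y\to\PN{n}$, and the map $\tilde X\to Y$ is equivariant.

By Levi's extension theorem for meromorphic functions, $Y$ is a pseudoconvex unramified domain over $\PN{n}$. By the theorem of Fujita and Takeuchi (\cite{Fu}, \cite{Ta}), such a domain is either Stein or equal to $\PN{n}$. If $Y$ is Stein, Proposition~\ref{ext} shows that $X$ is a ball quotient.

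If $Y=\PN{n}$, then every $f\in{\cal M}$ is the pull--back of a rational function. If $f$ is holomorphic, this applies to both $f$ and $e^f$. The exponential of a nonconstant rational function is not rational, so $f$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}]
By (\ref{gunning}) we may assume $e(X)\neq0$. Let $\tilde X\to S$ be locally biholomorphic with $S$ Stein. The envelope of holomorphy $\iota:\tilde X\to Y$ is an unramified Stein domain over $S$ with ${\cal O}(Y)={\cal O}(\tilde X)$ (\cite{Ro}). Since $Y$ embeds as a closed submanifold in an affine space, the map $\iota\circ d$ extends uniquely to a map $Y\to Y$ for each deck transformation $d$. So $\pi_1(X)$ acts on $Y$.

Choose a holomorphic projective connection on the Stein manifold $S$. On $\tilde X$ it differs from the given connection by a section of the bundle $(S^2\Omega^1\otimes T)/\Omega^1$. This bundle comes from $S$, where it is a direct summand of a trivial bundle. Hence the section extends to $Y$, and with it the given connection. The extension is $\pi_1(X)$--invariant by the identity theorem. Now apply Proposition~\ref{ext}.
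\end{proof}

We end with two consequences for $X$ itself.

\begin{corollary}
Let $X$ be a compact complex manifold with a holomorphic projective structure and $e(X)\neq0$, and assume that $X$ is not a ball quotient. Then the meromorphic functions on $X$ are given by the rational invariants of the holonomy group. In particular, they are constant if this group has a Zariski dense orbit. Moreover, $H^0(X,(\Omega^1_X)^{\otimes k})=0$ for all $k\ge1$.
\end{corollary}

\begin{proof}
The assertions on functions follow at once from Theorem~\ref{main}. Pull back a holomorphic covariant tensor to $\tilde X$. Its coefficients in affine coordinates are meromorphic functions, so it comes from a rational tensor on $\PN{n}$. The developing map omits the polar divisor of that tensor. But the complement of a hypersurface is affine, while $\tilde X$ has only constant holomorphic functions. So the tensor is holomorphic on $\PN{n}$, and hence zero.
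\end{proof}

\begin{corollary}
For a compact complex manifold $X$ with a holomorphic projective structure and $e(X)\neq0$, the following are equivalent:
\begin{enumerate}
\item $X$ is projective,
\item $\tilde X$ is holomorphically convex,
\item $X$ is $\PN{n}$ or a ball quotient.
\end{enumerate}
\end{corollary}

\begin{proof}
The third condition implies the other two. The first implies the third by (\ref{gunning}) and \cite{JR1}, Theorem~3.1. Let $\tilde X$ be holomorphically convex. If it is not compact, it has a nonconstant holomorphic function, and Theorem~\ref{main} applies. If it is compact, $\dev$ is a covering and thus an isomorphism. Every automorphism of $\PN{n}$ has a fixed point, so $X=\PN{n}$.
\end{proof}

\end{document}
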